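\documentclass[11pt]{article}
\usepackage{indentfirst}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{booktabs}
\usepackage{float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ws}{W_{\Sigma}}

\title{A Simple Proof of the Capacity of\\ Interactive Secure Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interactive secure summation asks $K$ parties, joined by pairwise secure links and holding only local randomness, to deliver the sum of their inputs to one of them while revealing nothing else to any $T$ parties. Sun recently determined the capacity region, which comprises the total communication rate and the randomness rate of each party. We give a simpler, self-contained proof of this theorem, for all $0\le T\le K-2$ and every finite field. For achievability, the messages are the off-diagonal entries of a random $K\times K$ matrix whose rows encode the inputs and whose columns add up to zero, and security follows by adding one fixed matrix. For the converse, all inequalities of the region come from one count of transcripts.
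\end{abstract}

\section{Introduction}\label{sec:intro}

Secure summation~\cite{ZS24} lets one of $K$ parties, the \emph{destination}, learn the sum of $K$ inputs from $\Fq^L$, while no set of at most $T$ parties learns anything else. In the interactive version, the parties start with independent local randomness and may talk for any number of rounds over pairwise secure links. The costs are the total number of transmitted symbols and the number of random symbols drawn by each party, all divided by $L$. The capacity region describes which costs are possible.

For $T=1$ and $T=K-2$, the optimal costs of a single addition are known from the literature on private computation~\cite{CK93,KR98,BDPV99}. Sun~\cite{Sun26} posed the capacity problem and solved it for all $0\le T\le K-2$. That proof, the only one known to us, has three parts. The converse is a sequence of conditional entropy inequalities, run once for the total costs and again for subsets of the parties. An uncrossing argument then finds the extreme points of the region. Finally, a scheme for each extreme point is shown to be secure by classifying the symbols that a coalition receives, counting them, and matching the count with a rank.

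We prove the same theorem more simply. Both directions use security in one form: a change of the honest inputs that keeps their sum can be absorbed by the links among the honest parties.
\begin{itemize}
\item \emph{Converse: one count} (Section~\ref{sec:converse}). Set the sum to zero, along with the inputs and randomness of some parties. Since many changes must be absorbed, many transcripts remain possible. Their number is limited by the length of the messages and also by the number of executions, and these two limits are the communication bound and the randomness bounds.
\item \emph{Achievability: one matrix} (Section~\ref{sec:scheme}). The parties sample a uniform solution $M$ of a linear system with an equation for each column and for each row but one. Party $k$ sees only row $k$ and column $k$. A change of the honest inputs translates the solution set by a matrix supported on the honest rows and columns, and this is the entire security proof. That these schemes fill the region follows from a summation by parts.
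\end{itemize}
Besides basic facts on entropy and linear algebra, the proof uses only the separation of a point from a closed convex set. The two examples and Section~\ref{sec:gen} are not needed for it.

\subsection{Related Work}\label{sec:related}

The theorem is due to Sun~\cite{Sun26}, and we keep two ideas from that paper. The first is to average a bound over all sets of $K-T$ honest parties by the chain-rule argument behind Shearer's lemma~\cite{CGFS86}; sums over all coalitions also occur in converses for one-hop models~\cite{ZS24,YZWT26}. The second is the protocol itself, including the rule for who draws each random symbol: Sun's scheme is ours with a different choice of coding vectors (Section~\ref{sec:scheme-main}). Our contribution is the matrix description of the protocol, the security proof that it permits, and the counting form of the converse.

The remaining tools are classical. That a transcript and the sum determine the inputs is known from~\cite{CK93,BDPV99,GIS22}, and we derive it from the rectangle property of protocols~\cite{KN97}. Bounding randomness by counting transcripts is familiar in private computation~\cite{KM97,GIS22}. A row of our matrix is a packed secret sharing~\cite{FY92}, written as a coset code~\cite{OW84}, and adding shares to compute a sum goes back to Benaloh~\cite{Ben86}. Translation by a vector that a coalition cannot see is the usual privacy argument for linear secret sharing~\cite{KW93}. Sorting weights and summing by parts is the greedy argument of Edmonds~\cite{Edm70}.

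\section{Problem Statement}\label{sec:model}

The model is that of~\cite{Sun26}. Write $[K]\triangleq\{1,\ldots,K\}$ and $h\triangleq K-T$. A set used as a subscript denotes the corresponding tuple, and logarithms and entropies have base $q$.

Party $k\in[K]$ has an input $W_k\in\Fq^L$ and local randomness $Z_k\in\Fq^{L_{Z_k}}$. These $2K$ variables are uniform and independent. Let $W\triangleq W_{[K]}$, $Z\triangleq Z_{[K]}$ and $\Ws\triangleq\sum_kW_k$. The set $\cE$ of links consists of all pairs of parties, and $\cE[\cB]$ consists of the pairs inside $\cB\subseteq[K]$. A protocol has finitely many rounds. Each message is a string over $\Fq$ of fixed length, computed from the input and randomness of its sender and from what the sender received in earlier rounds. We write $Y_k$ for everything that party $k$ receives, $X_e$ for all messages on link $e$, and $L_X$ for the length of the \emph{transcript} $X\triangleq X_{\cE}$. Party $K$ is the destination. There are two requirements.
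\begin{itemize}
\item \emph{Correctness.} The sum $\Ws$ is a function of $(W_K,Z_K,Y_K)$.
\item \emph{Security.} Every \emph{coalition}, that is, every $\cT\subseteq[K]$ with $|\cT|\le T$, satisfies
\begin{equation}\label{eq:security}
I(W;Y_{\cT}\,|\,U,Z_{\cT})=0,\qquad\text{where }U\triangleq\begin{cases}(W_{\cT},\Ws),&K\in\cT,\\ W_{\cT},&K\notin\cT.\end{cases}
\end{equation}
\end{itemize}

An \emph{execution} is a value $(w,z)$ of $(W,Z)$; each has positive probability. The \emph{view} $V$ of $\cT$ consists of $Z_{\cT}$ and the messages on all links with an end in $\cT$. The left side of~\eqref{eq:security} equals $I(W;V\,|\,U)$, because $Z_{\cT}$ is independent of $W$ and the messages sent by $\cT$ are functions of $(W_{\cT},Z_{\cT},Y_{\cT})$. Since $U$ is a function of $W$, condition~\eqref{eq:security} is therefore equivalent to the following.
\begin{itemize}
\item[(S)] If $w$ and $w'$ agree on $\cT$ and, in case $K\in\cT$, have the same sum, then the view of $\cT$ has the same distribution given $W=w$ as given $W=w'$.
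\end{itemize}

A tuple $(R_X,R_{Z_1},\ldots,R_{Z_K})$ is \emph{achievable} if, for some $L$, some correct and secure protocol has $L_X/L\le R_X$ and $L_{Z_k}/L\le R_{Z_k}$ for all $k$. The achievable tuples and their limits form the \emph{capacity region} $\cR$.

\section{Main Result}\label{sec:results}

\begin{theorem}[Sun~\cite{Sun26}]\label{thm:main}
Let $K\ge2$ and $0\le T\le K-2$. A tuple $(R_X,R_{Z_1},\ldots,R_{Z_K})$ of nonnegative reals belongs to $\cR$ if and only if
\begin{equation}\label{eq:region}
\begin{aligned}
R_X&\ge\frac{K(K-1)}{K-T},\\
\sum_{k\notin\cA}R_{Z_k}&\ge\frac{(T-|\cA|)(K-|\cA|-1)}{K-T},\qquad\forall\,\cA\subseteq[K],\ |\cA|\le T.
\end{aligned}
\end{equation}
\end{theorem}

Necessity is shown in Section~\ref{sec:converse} and sufficiency in Section~\ref{sec:scheme}. The proof also yields two further statements of~\cite{Sun26}.
\begin{itemize}
\item \emph{Extreme points.} For an ordering $\pi=(p_1,\ldots,p_K)$ of the parties, let $\boldsymbol r^\pi$ be the tuple with
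\begin{equation}\label{eq:extreme}
R_X=\frac{K(K-1)}{h},\qquad R_{Z_{p_t}}=\frac{K+T-2t}{h}\ \ (t\le T),\qquad R_{Z_{p_t}}=0\ \ (t>T).
\end{equation}
These tuples are the extreme points of $\cR$.
\item \emph{Linear schemes.} Over every $\Fq$, each $\boldsymbol r^\pi$ is attained exactly by a linear protocol with at most three rounds.
\end{itemize}

\section{Converse}\label{sec:converse}

Interaction enters the converse only through the following lemma.

\begin{lemma}[Cut and Paste]\label{lem:paste}
In a correct protocol, two executions with the same transcript and the same sum have the same inputs.
\end{lemma}

\begin{proof}
Let $(w,z)$ and $(w',z')$ both have transcript $x$, and let $k\ne K$. In the first execution, replace $(w_k,z_k)$ by $(w'_k,z'_k)$. The transcript is still $x$, by induction on the rounds: each party has the same input, randomness and received messages as in one of the two given executions, so it sends what $x$ prescribes. The destination therefore computes the same sum as before, which forces $w'_k=w_k$. Equality of the two sums then gives $w'_K=w_K$.
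\end{proof}

\subsection{Example: The Converse for $(K,T)=(5,2)$}

\begin{example}
This example previews the count. Let $\cC$ be the set of transcripts that occur with $\Ws=0$. The inputs of any three parties can be chosen in $q^{2L}$ ways with a given sum, and the other two parties must not notice. So every member of $\cC$ has $q^{2L}$ variants in $\cC$ that agree with it outside a given triangle of links. The chain rule divides $\log|\cC|$ among the $10$ links so that every triangle gets at least $2L$, whence $\log|\cC|\ge20L/3$. There are at most $q^{L_X}$ transcripts, and there are $q^{4L+\sum_kL_{Z_k}}$ executions with sum zero. Thus $R_X\ge20/3$ and $\sum_kR_{Z_k}\ge8/3$.
\end{example}

\subsection{Proof of the Converse of Theorem~\ref{thm:main}}\label{sec:converse-main}

Fix a correct and secure protocol and a set $\cA$ with $|\cA|\le T$. Let $\cB\triangleq[K]\setminus\cA$ and $m\triangleq|\cB|\ge h\ge2$. Call an execution \emph{admissible} if $w_{\cA}=0$, $z_{\cA}=0$ and $\sum_kw_k=0$, and let $\cC$ be the set of transcripts of admissible executions. We prove
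\begin{equation}\label{eq:count}
\frac{m(m-1)}{h}\,L\ \le\ \log|\cC|\ \le\ \min\Big\{L_X,\ (m-1)L+\sum_{k\in\cB}L_{Z_k}\Big\}.
\end{equation}
The two upper bounds count the strings of length $L_X$ and the admissible executions. The lower bound takes two steps.

\emph{Coalition bound.} Let $x$ be the transcript of an admissible execution $(w,z)$, and let $\cH\subseteq\cB$ have size $h$. Then $\cT=[K]\setminus\cH$ is a coalition containing $\cA$. There are $q^{(h-1)L}$ tuples $w'$ with sum zero that agree with $w$ on $\cT$. By (S), each extends to an execution $(w',z')$ in which $\cT$ has the same view as in $(w,z)$. Since the view includes $z_{\cA}$, this execution is admissible. By Lemma~\ref{lem:paste}, different $w'$ give different transcripts. Hence \emph{at least $q^{(h-1)L}$ members of $\cC$ agree with $x$ outside $\cE[\cH]$.}

\emph{Averaging.} Let $\hat X$ be uniform on $\cC$. Order the links and put $a_e\triangleq H(\hat X_e\,|\,\hat X_{<e})\ge0$, so that $\sum_{e\in\cE}a_e=\log|\cC|$. For every $\cH$ as above,
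\begin{equation}\label{eq:weights}
\sum_{e\in\cE[\cH]}a_e\ \ge\ H\big(\hat X_{\cE[\cH]}\,\big|\,\hat X_{\cE\setminus\cE[\cH]}\big)\ \ge\ (h-1)L.
\end{equation}
The first inequality is the chain rule with some conditioning removed. The second holds because, given its values outside $\cE[\cH]$, $\hat X$ is uniform on at least $q^{(h-1)L}$ transcripts. Thus the mean of $a_e$ over the $\binom h2$ links inside any $\cH$ is at least $2L/h$. All links inside $\cB$ belong to equally many sets $\cE[\cH]$, so the mean over $\cE[\cB]$ is also at least $2L/h$. Therefore $\log|\cC|\ge\binom m2\,2L/h$, which proves~\eqref{eq:count}.

\emph{Rate.} For $\cA=\emptyset$, \eqref{eq:count} gives $L_X\ge K(K-1)L/h$. For every $\cA$, it gives $\sum_{k\notin\cA}L_{Z_k}\ge(m-h)(m-1)L/h$, where $m-h=T-|\cA|$. These are the inequalities~\eqref{eq:region}, and they pass to limits.\qed

\section{Achievability}\label{sec:scheme}

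We first show that the tuples $\boldsymbol r^\pi$ are enough, and then attain each of them.

\subsection{Extreme Points}\label{sec:extreme}

Let $\cP$ be the set of tuples that dominate, entry by entry, a convex combination of the $\boldsymbol r^\pi$. It is closed and convex.

\begin{lemma}[Reduction]\label{lem:extreme}
Every nonnegative tuple $\boldsymbol r$ that satisfies~\eqref{eq:region} lies in $\cP$.
\end{lemma}

\begin{proof}
For any $\pi$, each of the $K+1$ linear forms
\begin{equation}\label{eq:forms}
R_X\qquad\text{and}\qquad\sum_{s>t}R_{Z_{p_s}},\quad0\le t<K,
\end{equation}
is at least as large at $\boldsymbol r$ as at $\boldsymbol r^\pi$. For $R_X$ this is the first line of~\eqref{eq:region}. For $t\le T$ it is the second line with $\cA=\{p_1,\ldots,p_t\}$, since $\sum_{s=t+1}^T(K+T-2s)=(T-t)(K-t-1)$. For $t>T$ the form vanishes at $\boldsymbol r^\pi$.

Suppose that $\boldsymbol r\notin\cP$. Then some $\boldsymbol\lambda=(\lambda_X,\lambda_1,\ldots,\lambda_K)$ has $\boldsymbol\lambda\cdot\boldsymbol r<\boldsymbol\lambda\cdot\boldsymbol r'$ for all $\boldsymbol r'\in\cP$, and $\boldsymbol\lambda\ge0$ because each entry of $\boldsymbol r'$ can be increased without bound. Choose $\pi$ with $\lambda_{p_1}\le\cdots\le\lambda_{p_K}$ and put $\lambda_{p_0}\triangleq0$. Then
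\[
\lambda_XR_X+\sum_k\lambda_kR_{Z_k}=\lambda_XR_X+\sum_{t=0}^{K-1}(\lambda_{p_{t+1}}-\lambda_{p_t})\sum_{s>t}R_{Z_{p_s}}
\]
is a nonnegative combination of the forms~\eqref{eq:forms}. So $\boldsymbol\lambda\cdot\boldsymbol r\ge\boldsymbol\lambda\cdot\boldsymbol r^\pi$, a contradiction.
\end{proof}

Running protocols independently on disjoint blocks of the inputs preserves correctness and (S), so $\cR$ is convex. Once every $\boldsymbol r^\pi$ is attained, we thus have $\cP\subseteq\cR$, and Theorem~\ref{thm:main} follows with $\cR=\cP$. In particular, every extreme point of $\cR$ is some $\boldsymbol r^\pi$. Each $\boldsymbol r^\pi$ is extreme because it minimizes all of the linearly independent forms~\eqref{eq:forms} over $\cR$.

\subsection{Example: An Extreme Point for $(K,T)=(5,2)$}

\begin{example}
For $q\ge5$, $L=3$ and $\pi=(1,2,3,4,5)$, the scheme below fills the matrix
\[
M=\left(\begin{array}{cc|ccc}
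\circ&z_5&\bullet&\bullet&\bullet\\
z_1&\circ&\bullet&\bullet&\bullet\\
z_2&z_6&\bullet&\bullet&\bullet\\
z_3&z_7&\bullet&\bullet&\bullet\\
z_4&z_8&\circ&\circ&\circ
\end{array}\right).
\]
Party $1$ draws the symbols $z_1,\ldots,z_5$, and party $2$ draws $z_6,z_7,z_8$. Each $\circ$ makes its column add up to zero. The entries $\bullet$ in row $i$ make that row encode $W_i$, so the last row encodes $-(W_1+\cdots+W_4)$. The $20$ off-diagonal entries are the messages, giving $R_X=20/3$ and randomness rates $(5/3,1,0,0,0)$. A change of $W_1,W_2,W_3$ that keeps their sum can be absorbed by the upper left $3\times3$ block, which the coalition $\{4,5\}$ does not see.
\end{example}

\subsection{A Scheme at Every Extreme Point}\label{sec:scheme-main}

Fix $\pi$. As in~\cite{Sun26}, call its first $T$ parties \emph{suppliers} and the other $h$ parties \emph{collectors}; the destination may be of either kind. Take a field $\F=\F_{q^b}$ with at least $K$ elements, let $L=bh$, and identify $\Fq^L$ linearly with $\F^h$. Choose $\boldsymbol v_1,\ldots,\boldsymbol v_K\in\F^h$ such that any $h$ of them form a basis, for instance $\boldsymbol v_j=(1,\alpha_j,\ldots,\alpha_j^{h-1})$ with distinct $\alpha_j\in\F$. For inputs $w$, let $\cM(w)$ be the set of matrices $M\in\F^{K\times K}$ that satisfy the row and column equations
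\begin{equation}\label{eq:matrix}
\sum_{j\in[K]}M_{ij}\boldsymbol v_j=w_i\quad(i\ne K),\qquad\qquad\sum_{i\in[K]}M_{ij}=0\quad(j\in[K]).
\end{equation}

\emph{Rounds.} Each off-diagonal entry $M_{ij}$ is fixed by one of the parties $i,j$, who sends it to the other in the same round. Nothing else is sent.
\begin{itemize}
\item Round 1: for each supplier $j$ and each $i\ne j$, whichever of $i,j$ comes first in $\pi$ draws $M_{ij}$ uniformly and independently. Afterwards, supplier $j$ solves column equation $j$ for $M_{jj}$.
\item Round 2: each party $i\ne K$ knows row $i$ in the supplier columns. It solves row equation $i$ for the $h$ entries in the collector columns, whose vectors $\boldsymbol v_j$ form a basis.
\item Round 3: each collector $j$ knows all of column $j$ except $M_{Kj}$. It solves column equation $j$ for this entry.
\end{itemize}
Every equation in~\eqref{eq:matrix} is used once and has a unique solution when it is used. Hence the rounds map the values of the randomness bijectively onto $\cM(w)$, and \emph{given $W=w$, the matrix $M$ is uniform on $\cM(w)$.}

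\emph{Correctness.} The destination knows row $K$, and~\eqref{eq:matrix} gives $\sum_jM_{Kj}\boldsymbol v_j=-\sum_{i\ne K}w_i$. Subtracting this from $w_K$ yields the sum.

\emph{Security.} The view of a coalition $\cT$, including its randomness, consists of entries $M_{ij}$ with $i\in\cT$ or $j\in\cT$. Let $w,w'$ be as in (S), and put
\[
\delta_i\triangleq w'_i-w_i\quad(i\ne K),\qquad\delta_K\triangleq-\sum_{i\ne K}\delta_i.
\]
The hypothesis of (S) gives $\delta_i=0$ for all $i\in\cT$. Choose a set $\cH$ of $h$ parties outside $\cT$, expand $\delta_i=\sum_{j\in\cH}\Delta_{ij}\boldsymbol v_j$ for every $i\in[K]$, and set $\Delta_{ij}=0$ for $j\notin\cH$. Each column of $\Delta$ adds up to zero because $\sum_i\delta_i=0$. Hence
\[
\cM(w')=\cM(w)+\Delta.
\]
Since $\Delta$ vanishes in the rows and columns of $\cT$, the bijection $M\mapsto M+\Delta$ preserves the view. This proves (S).

\emph{Rate.} An input has $h$ symbols of $\F$, and the $K(K-1)$ off-diagonal entries are sent once each. Supplier $p_t$ draws $K-t$ entries of its column and $T-t$ entries of its row, and the collectors draw nothing. The rates are therefore~\eqref{eq:extreme}, and Theorem~\ref{thm:main} is proved.\qed

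\medskip
To recover the scheme of~\cite{Sun26}, give the collectors the unit vectors and the suppliers the negated columns of a Cauchy matrix. Rounds 1, 2 and 3 then carry its shares of zero, its noisy inputs and, up to sign, its partial sums.

\section{Generalizations}\label{sec:gen}

Two relaxations of the model leave the region unchanged. In both, only the converse needs to be checked.

\subsection{Security of Supports}

Weaken (S) by requiring only that the two distributions have the same support, so that a coalition can never rule out $w'$ when the inputs are $w$. The coalition bound in Section~\ref{sec:converse-main} uses nothing more, so~\eqref{eq:region} still holds.

\subsection{Vanishing Error and Leakage}

A footnote of~\cite{Sun26} observes that the region survives vanishing error and leakage. Here the count must give way to entropies of the actual transcript, as in that paper. Suppose that the destination errs with probability at most $\epsilon$ and that the left side of~\eqref{eq:security} is at most $\epsilon L$, where $\epsilon\to0$ and $L\to\infty$.

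The induction in Lemma~\ref{lem:paste} shows that the executions with a given transcript form a product set over the parties, so the pairs $(W_k,Z_k)$ are independent given $X$. For $k\ne K$, redraw $(W_k,Z_k)$ from its distribution given $X$. The new execution has the same distribution and the same output as the old one, so $W_k$ changes with probability at most $2\epsilon$. Fano's inequality gives $H(W_k\,|\,X)=o(L)$, and hence $H(W\,|\,X,\Ws)=o(L)$.

Now take $a_e\triangleq H(X_e\,|\,X_{<e},\Ws,W_{\cA},Z_{\cA})$. The sum of these weights obeys the upper bounds in~\eqref{eq:count}. With $V$ the view of $\cT=[K]\setminus\cH$, inequality~\eqref{eq:weights} becomes
\[
\sum_{e\in\cE[\cH]}a_e\ge H(X\,|\,V,W_{\cT},\Ws)\ge H(W\,|\,V,W_{\cT},\Ws)-o(L)\ge(h-1)L-o(L),
\]
where the last step uses $I(W;V\,|\,W_{\cT},\Ws)\le I(W;V\,|\,U)\le\epsilon L$. The same averaging gives~\eqref{eq:region} in the limit.

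\section{Conclusion}\label{sec:conclusion}

The capacity region of interactive secure summation follows from one count of transcripts and one random matrix. Table~\ref{tab:summary} compares the steps with those of the original proof. The variants with output to every party and with a server, also solved in~\cite{Sun26}, are not treated here.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.19\textwidth}p{0.39\textwidth}p{0.30\textwidth}}
\toprule
Step & In~\cite{Sun26} & Here\\
\midrule
Recovery of inputs & Mutual information, round by round & Swap one party's data\\
Lower bounds & Conditional Shearer lemma, applied to the totals and again to subsets & The single count~\eqref{eq:count}, with the same averaging\\
Extreme points & Supermodularity, uncrossing and a maximal chain & Separation and summation by parts\\
Security & Classify and count the observed symbols, then compute a rank & Add the matrix $\Delta$\\
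\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{ZS24}
Y.~Zhao and H.~Sun, ``Secure summation: Capacity region, groupwise key, and feasibility,'' \emph{IEEE Transactions on Information Theory}, vol.~70, 2024. arXiv:2205.08458.

\bibitem{CK93}
B.~Chor and E.~Kushilevitz, ``A communication-privacy tradeoff for modular addition,'' \emph{Information Processing Letters}, vol.~45, 1993.

\bibitem{KR98}
E.~Kushilevitz and A.~Ros\'en, ``A randomness-rounds tradeoff in private computation,'' \emph{SIAM Journal on Discrete Mathematics}, vol.~11, 1998.

\bibitem{BDPV99}
C.~Blundo, A.~De~Santis, G.~Persiano, and U.~Vaccaro, ``Randomness complexity of private computation,'' \emph{Computational Complexity}, vol.~8, 1999.

\bibitem{Sun26}
H.~Sun, ``The capacity of interactive secure summation,'' arXiv:2610.29954, 2026.

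\bibitem{CGFS86}
F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl, and J.~B.~Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{Journal of Combinatorial Theory, Series A}, vol.~43, 1986.

\bibitem{YZWT26}
L.~Yi, J.~Zhu, K.~Wan, and X.~Tang, ``The capacity of information-theoretic secure aggregation in federated learning,'' arXiv:2606.07277, 2026.

\bibitem{GIS22}
V.~Goyal, Y.~Ishai, and Y.~Song, ``Tight bounds on the randomness complexity of secure multiparty computation,'' in \emph{Advances in Cryptology (CRYPTO)}, 2022.

\bibitem{KN97}
E.~Kushilevitz and N.~Nisan, \emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem{KM97}
E.~Kushilevitz and Y.~Mansour, ``Randomness in private computations,'' \emph{SIAM Journal on Discrete Mathematics}, vol.~10, 1997.

\bibitem{FY92}
M.~Franklin and M.~Yung, ``Communication complexity of secure computation,'' in \emph{ACM Symposium on Theory of Computing (STOC)}, 1992.

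\bibitem{OW84}
L.~H.~Ozarow and A.~D.~Wyner, ``Wire-tap channel II,'' \emph{AT\&T Bell Laboratories Technical Journal}, vol.~63, 1984.

\bibitem{Ben86}
J.~C.~Benaloh, ``Secret sharing homomorphisms: Keeping shares of a secret secret,'' in \emph{Advances in Cryptology (CRYPTO)}, 1986.

\bibitem{KW93}
M.~Karchmer and A.~Wigderson, ``On span programs,'' in \emph{Structure in Complexity Theory Conference}, 1993.

\bibitem{Edm70}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.

\end{thebibliography}

\end{document}
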